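# Stability of the continuous wave solutions in spin-1 Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically which continuous wave (cw) solutions of a repulsive $F=1$ spinor Bose-Einstein condensate are stable against perturbations of all wavelengths. The magnetization, the quadratic Zeeman splitting, and the wavenumber difference between the spin components are arbitrary. Apart from uniform states at zero splitting, a three-component cw is stable if and only if the condensate is ferromagnetic, the components are phase matched, the effective quadratic Zeeman energy is positive, and the wavenumber difference does not exceed a critical value, for which we obtain an exact variational formula. The criterion holds without exception in two and three dimensions. In one dimension it is sufficient, and it is necessary outside a set of measure zero, which we show is not empty. In a magnetized condensate the threshold can be set by perturbations of finite wavelength. We also prove nonlinear stability on a ring in an explicit range of parameters.

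## I. Introduction

Optical traps confine every magnetic sublevel of a hyperfine state, so the Bose-Einstein condensates (BECs) made in them have a spinor order parameter [1–3]. The standard $F=1$ examples are ferromagnetic $^{87}$Rb and antiferromagnetic $^{23}$Na. A magnetic field gradient gives the sublevels different velocities, and both spin helices [4] and spin counterflows [5] have been prepared in this way. The idealized forms of these states are continuous waves (cws), in which each spin component is a plane wave.

Tasgal and Band [6] found the general $F=1$ cws and showed that the three-component ones are stable against perturbations that preserve the cw form. Stability against other perturbations, that is, the absence of modulational instability (MI), is known only in part. For equal wavenumbers, MI was analyzed at zero field in Ref. [7] and surveyed numerically in a field in Ref. [8]. Reference [9] computed spectra for unequal wavenumbers numerically, and solved the three-component problem analytically when both the wavenumber difference and the quadratic Zeeman splitting vanish. Ferromagnetic helices have been treated in the incompressible or long-wave approximation [10,11] and on a ring [12]. Two-component counterflow is well understood [9,13–15]. The closest work to ours is that of Cherng *et al.* [16]. They stated the stability boundaries of the ferromagnetic helix at zero magnetization, presented phase diagrams for two nonzero magnetizations, and noticed an isolated stable line inside the unstable region.

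Here we derive a stability criterion that covers all the cw families at every magnetization, with no approximation beyond mean-field theory. Section II sets out the model and its cws. Section III reduces the stability problem to an inequality and identifies the only way in which a wave that violates it can escape MI. Section IV gives the classification, which is summarized in Table I. Section V examines the critical wavenumber difference and nonlinear stability, and Sec. VI concludes.

## II. Quantitative model and continuous wave solutions

We set $\hbar=m=1$ and remove the linear Zeeman term by a gauge transformation [6]. In $d$ dimensions, the field $\Phi=(\phi_1,\phi_0,\phi_{-1})^t$ obeys

$$
i\partial_t\Phi=-\tfrac12\nabla^2\Phi+qF^2\Phi+g(\Phi^\dagger\Phi)\Phi+\gamma(\Phi^tJ\Phi)J\Phi^*, \tag{1}
$$

$$
F=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&0\end{pmatrix},\qquad g=c_0+c_2,\qquad \gamma=-c_2 .
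$$

Here $c_0$ and $c_2$ are the spin-independent and spin-dependent couplings, and $q$ is the quadratic Zeeman energy (written $qB^2$ in Ref. [6]). We assume throughout that $c_0>0$, $g>0$, and $c_2\ne0$. The BEC is ferromagnetic when $\gamma>0$.

In a three-component cw, the parametric terms lock the phase of $\phi_0$ to the mean phase of $\phi_{\pm1}$, up to $n\pi/2$ with integer $n$ [6]. Take the $z$ axis along the difference of the wavevectors of $\phi_{\pm1}$. After a Galilean boost and constant phase rotations, the wave is

$$
\Phi=e^{-i\mu t}e^{i(\kappa z-\nu t)F}A,\qquad A=(a,b,c)^t=\big(A_1,A_0,(-1)^nA_{-1}\big)^t, \tag{2}
$$

with $A_j>0$ and $\kappa=(k_1-k_{-1})/2$. Even $n$ (phase matching) means $ac>0$. We write

$$
N=a^2+b^2+c^2,\quad M=a^2-c^2,\quad S=a^2+c^2,\quad Y=(a-c)^2,\quad Z=(a+c)^2,
$$

$$
Q=q+\frac{\kappa^2}{2},\qquad \sigma=\gamma\Big(\frac{b^2}{ac}-2\Big).
$$

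Thus $N$ is the density, $M$ the magnetization, and $Q$ the effective quadratic Zeeman energy.

With the diagonal matrix $E=QF^2-\nu F-\mu+gN$, Eq. (1) becomes $EA=-\sigma ac\,JA$. Hence $E=\sigma\,\mathrm{diag}(c^2,-ac,a^2)$. This fixes $\mu$ and $\nu$ and leaves one condition,

$$
Q=\tfrac12\sigma Z. \tag{3}
$$

For $Z\neq0$, this is the amplitude relation of Ref. [6]. It also includes the rotated polar states, $c=-a$, which exist only at $Q=0$. We use $(a,b,c,\kappa)$ as the independent parameters, with $q$ determined by Eq. (3).

## III. Perturbations of arbitrary wavenumber

Replace $A$ in Eq. (2) by $A+u+iv$, with $u$ and $v$ real and small. To first order,

$$
(\partial_t+\kappa F\partial_z)u=(-\tfrac12\nabla^2+L_-)v,\qquad
(\partial_t+\kappa F\partial_z)v=-(-\tfrac12\nabla^2+L_+)u .
$$

In terms of the vectors $\tilde A=JA=(-c,b,-a)^t$, $y=(c,0,-a)^t$, and $r=(bc,-2ac,ab)^t$, the two matrices are

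$$
\begin{aligned}
L_+&=E+\sigma acJ+2gAA^t+2\gamma\tilde A\tilde A^t=\sigma yy^t+2gAA^t+2\gamma\tilde A\tilde A^t,\\
L_-&=E-\sigma acJ+2\gamma\tilde A\tilde A^t=\frac{\gamma}{ac}\,rr^t .
\end{aligned}\tag{4}
$$

The kernel of $L_-$ is spanned by $A$ and $FA$, and its remaining eigenvalue is

$$
G=\gamma|r|^2/(ac)=\sigma S+2\gamma Z .
$$

Since $\det(y,A,\tilde A)=-bZ$, the eigenvalues of $L_+$ have the signs of $\sigma$, $g$, and $\gamma$ whenever $Z\ne0$.

For perturbations $(u,-iv)e^{i(\mathbf k\cdot\mathbf x-\omega t)}$ with constant $u$ and $v$, the frequencies are the six roots of $\det H=0$, where

$$
H(\epsilon,\omega,s)=\begin{pmatrix}\epsilon+L_+&sF-\omega\\ sF-\omega&\epsilon+L_-\end{pmatrix},\qquad \epsilon=\frac{k^2}{2},\qquad s=\kappa k_z. \tag{5}
$$

We call a cw *stable* if all the roots are real for every $\mathbf k$. A perturbation at angle $\vartheta$ to the $z$ axis obeys the one-dimensional problem with the same $L_\pm$ and with $\kappa$ replaced by $\kappa\cos\vartheta$, as noted in Ref. [16].

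We avoid solving the sextic by adapting two classical ideas: Finsler's lemma on pairs of quadratic forms [17], and the collision of modes of opposite energy sign [18]. For real $\omega$ and $s$, let $\lambda(\omega,s)$ be the lowest eigenvalue of $H(0,\omega,s)$. It is concave in $\omega$ and tends to $-\infty$ as $|\omega|\to\infty$. Define

$$
\Lambda(s)=-\max_\omega\lambda(\omega,s),\qquad \Sigma=-\partial_\omega H=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

If $\epsilon>\Lambda(s)$, then $H$ equals a positive definite matrix $H_0$ at some real $\omega_0$. The roots are then $\omega_0$ plus the reciprocals of the eigenvalues of the symmetric matrix $H_0^{-1/2}\Sigma H_0^{-1/2}$, so they are real. By continuity they are also real at $\epsilon=\Lambda(s)$. A sufficient condition for stability in one dimension is therefore

$$
k^2/2\ge\Lambda(\kappa k)\quad\text{for all }k. \tag{6}
$$

At a maximizing $\omega$, the form $\Sigma$ cannot be definite on the lowest eigenspace, since a small change of $\omega$ would then raise $\lambda$. That eigenspace therefore contains a real unit vector $\psi=(u,v)$ with $u\cdot v=0$. For any vector with $u\cdot v=0$, the value of $\psi^tH\psi$ is independent of $\omega$. Consequently

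$$
\Lambda(s)=\max\{-\psi^tH(0,0,s)\psi:\ |\psi|=1,\ u\cdot v=0\}. \tag{7}
$$

In particular, $\Lambda$ is continuous and even, and it grows at most linearly.

Now take $u$ and $v$ orthonormal, and put $\ell_+=u^tL_+u$, $\ell_-=v^tL_-v$, and $f=u^tFv$. Applying Eq. (7) to the vectors $(\alpha u,\beta v)$ shows that condition (6) is equivalent to $L_\pm\ge0$ together with

$$
(\epsilon+\ell_+)(\epsilon+\ell_-)\ge2\kappa^2\epsilon f^2 \tag{8}
$$

for all such pairs and all $\epsilon>0$. The infimum of $(\epsilon+\ell_+)(\epsilon+\ell_-)/\epsilon$ is $(\sqrt{\ell_+}+\sqrt{\ell_-})^2$, reached as $\epsilon\to\sqrt{\ell_+\ell_-}$. Condition (6) thus holds exactly when $L_\pm\ge0$ and $|\kappa|\le\kappa_c$, where

$$
\boxed{\ \kappa_c=\min_{\substack{u,v\in\mathbb R^3\\ \text{orthonormal}}}\frac{\sqrt{u^tL_+u}+\sqrt{v^tL_-v}}{\sqrt2\,|u^tFv|}\ } \tag{9}
$$

and pairs with $u^tFv=0$ are omitted. Since $|\kappa\cos\vartheta|\le|\kappa|$, these conditions give stability in every dimension.

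For the converse, call $s$ *degenerate* if the lowest eigenvalue is multiple at a maximizing $\omega$. Suppose that $s_*$ is not degenerate, with maximizer $\omega_*$ and unit eigenvector $\psi$. Then $\lambda$ continues analytically, as an eigenvalue, to complex $\omega$ near $\omega_*$ and to $s$ near $s_*$. At the maximum, $\Sigma\psi$ is a unit vector orthogonal to $\psi$, so second-order perturbation theory gives $\partial_\omega^2\lambda<0$. By Rouché's theorem, $\epsilon+\lambda(\omega,s)$ has two zeros near $\omega_*$ for all $(\epsilon,s)$ near $(\Lambda(s_*),s_*)$. If $\epsilon<\Lambda(s)$, this function is negative for real $\omega$, so the two zeros are nonreal roots of $\det H$.

Suppose now that condition (6) fails, and let $k_*>0$ be the supremum of the wavenumbers at which it does. It is finite, and $k_*^2/2=\Lambda(\kappa k_*)$. By the preceding paragraph, the wave has MI unless

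$$
\kappa=\frac{s_*}{\sqrt{2\Lambda(s_*)}}\quad\text{for a degenerate }s_*\text{ with }\Lambda(s_*)>0. \tag{10}
$$

Two further facts will be needed. First, let $G>0$, $s=\kappa k$, $\omega=kV$, and $w=V-\kappa F$. Eliminating $v$ from Eq. (5) leaves

$$
K(\epsilon,V)=\epsilon+L_+-2wPw-\frac{2\epsilon}{\epsilon+G}\,w\hat r\hat r^tw,\qquad \hat r=\frac r{|r|},\quad P=1-\hat r\hat r^t. \tag{11}
$$

For $\epsilon>0$, the matrices $H$ and $K$ have equally many negative eigenvalues, and $\det H=\epsilon^2(\epsilon+G)\det K$.

Second, when $M=0$, the reflection $R=1-2yy^t/S$ commutes with $L_\pm$ and anticommutes with $F$. The map $(u,v)\mapsto(Ru,-Rv)$ then shows that the eigenvalues of $H$ are even in $\omega$.

## IV. Stability of the continuous wave solutions

### A. Equal wavenumbers and transverse perturbations

Let $Q\ne0$, so that $\sigma\neq0$ and $Z\ne0$. By Eq. (4), both $L_\pm$ are nonnegative exactly when

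$$
\gamma>0,\qquad ac>0,\qquad Q>0. \tag{12}
$$

We show that every other wave with $Q\neq0$ has MI at $s=0$. There, the values of $\omega^2$ are the eigenvalues of $(\epsilon+L_-)(\epsilon+L_+)$.

If $G>0$ and conditions (12) fail, then $L_+$ has a negative eigenvalue. Because $\epsilon+L_-$ is positive definite, the product has a negative eigenvalue for small $\epsilon>0$.

If $G<0$, we use the characteristic polynomial that follows from Eq. (4),

$$
\det(\zeta-L_+)=\zeta^3-(\sigma S+2c_0N)\zeta^2+\big[2g\sigma SN+2\sigma acG+4g\gamma Z(2N-Z)\big]\zeta-4g\gamma\sigma b^2Z^2 .
$$

Set $\zeta=G$ and use $\gamma(N-Z)=\sigma ac$ and $\gamma b^2Z=ac(G+2\sigma ac)$. With $c_0=g+\gamma$, the terms without $g$ cancel, and

$$
\det(L_+-G)=8gZ(\sigma ac)^2\ne0. \tag{13}
$$

The determinant of the product is $\epsilon^2(\epsilon+G)\det(\epsilon+L_+)$. By Eq. (13), it changes sign at $\epsilon=-G>0$. On one side of this point, some $\omega^2$ is negative.

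These instabilities are present whenever $\kappa=0$ or $d\ge2$.

### B. Unequal wavenumbers

We next show that there are only finitely many degenerate $s$, under conditions stated below. The points $(\epsilon,\omega,s)\in\mathbb C^3$ with $\dim\ker H\ge2$ form an algebraic set. By Chevalley's theorem [19], its projection on the $s$ axis is either finite or has finite complement. It is therefore enough to exclude a sequence of such points with real $s\to\infty$.

In the variables $\xi=(u+v)/\sqrt2$ and $\eta=(u-v)/\sqrt2$,

$$
H=\begin{pmatrix}\epsilon-\omega+sF+U&C\\ C&\epsilon+\omega-sF+U\end{pmatrix},\qquad
U=\frac{L_++L_-}2,\qquad C=gAA^t+\sigma acJ .
$$

Along a subsequence, each diagonal entry either stays bounded or diverges. Within each block, the diagonal entries differ by nonzero multiples of $s$ plus constants. At most one entry in each block stays bounded.

Eliminate the variables whose diagonal entries diverge. The inverse of their block tends to zero, and the Schur complement has the same kernel dimension as $H$. The complement must therefore be the $2\times2$ zero matrix, acting on some pair $(\xi_j,\eta_l)$. Its off-diagonal entry tends to $C_{jl}$, so $C_{jl}=0$. The only entries of $C$ that can vanish are $C_{1,-1}=C_{-1,1}=(g-\sigma)ac$ and $C_{00}=gb^2+\sigma ac$. The degenerate $s$ are thus finite in number unless the amplitudes lie on one of the two surfaces

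$$
\sigma=g,\qquad gb^2+\sigma ac=0. \tag{14}
$$

For the waves (12), this restriction can be removed. The second surface cannot occur for them. On the first, choose units with $\gamma=ac=1$, so that $b^2=\sigma+2$ and

$$
U=\begin{pmatrix}\sigma S+2c^2&b(\sigma a-2c)&b^2\\ b(\sigma a-2c)&\sigma^2+3\sigma+4&b(\sigma c-2a)\\ b^2&b(\sigma c-2a)&\sigma S+2a^2\end{pmatrix},\qquad
C=\sigma\begin{pmatrix}a^2&ab&0\\ ab&\sigma+3&bc\\0&bc&c^2\end{pmatrix}.
$$

By the symmetry $\xi\leftrightarrow\eta$, $(\omega,s)\to(-\omega,-s)$, we may take the remaining pair to be $(\xi_1,\eta_{-1})$, with $|s|\to\infty$. Because the Schur complement vanishes, the diagonal entries of $H$ for this pair are $O(1/s)$. The block of $(\xi_0,\xi_{-1},\eta_0,\eta_1)$ is then $-s\Delta+\hat H+O(1/s)$, where $\Delta=\mathrm{diag}(1,2,1,2)$ and

$$
\hat H=\begin{pmatrix}U_{00}-U_{11}&U_{0,-1}&C_{00}&C_{01}\\ U_{0,-1}&2M&C_{0,-1}&0\\ C_{00}&C_{0,-1}&U_{00}-U_{-1,-1}&U_{01}\\ C_{01}&0&U_{01}&-2M\end{pmatrix}.
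$$

This block couples to $\xi_1$ and $\eta_{-1}$ through the vectors

$$
p=(U_{01},U_{1,-1},C_{01},C_{11})^t,\qquad p'=(C_{0,-1},C_{-1,-1},U_{0,-1},U_{1,-1})^t .
$$

The off-diagonal entry of the Schur complement is $\beta_1/s+\beta_2/s^2+O(s^{-3})$, with

$$
\begin{aligned}
\beta_1&=p^t\Delta^{-1}p'=\sigma b^2\big(2\sigma-\tfrac32S\big),\\
\beta_2&=p^t\Delta^{-1}\hat H\Delta^{-1}p'\\
&=\sigma b^2\big[4\sigma^3+12\sigma^2+8\sigma-2-(4\sigma^2+12\sigma+6)S+(\sigma+\tfrac72)S^2\big].
\end{aligned}
$$

If $\beta_1=0$, then $S=4\sigma/3$, and $S\ge2ac=2$ forces $\sigma\ge3/2$. In that case $\beta_2=\sigma b^2(4\sigma^3+20\sigma^2-18)/9>0$. The entry cannot vanish for large $|s|$.

For every set of amplitudes obeying (12), Eq. (10) therefore allows only finitely many values of $\kappa$. If $d\ge2$ and $|\kappa|>\kappa_c$, we can choose $\vartheta$ so that $|\kappa\cos\vartheta|>\kappa_c$ while $\kappa\cos\vartheta$ avoids those values. The wave then has MI.

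### C. Limiting cases

When $Q=0$, Eq. (3) gives either $\sigma=0$ (even $n$) or $c=-a$ (odd $n$).

For $\sigma=0$, the vectors $A$ and $\tilde A$ are orthogonal. At $s=0$, the values of $\omega^2$ are $\epsilon(\epsilon+2gN)$, $\epsilon^2$, and $(\epsilon+2\gamma N)^2$, so the wave with $\kappa=0$ is stable. Condition (6) fails for every $\kappa\ne0$. If $\gamma<0$, this is because $G<0$. If $\gamma>0$, the pair $u\propto(1,(c-a)/b,-1)^t$, $v\propto A$ gives $\kappa_c=0$. Neither of Eqs. (14) holds, so the argument of Sec. IV B applies.

For $c=-a$, the matrix $L_+$ has eigenvalues $2c_0N$, $2c_2N$, and $0$ on $A$, $y$, and $r$, and $G=2c_2N$. At $s=0$, the values of $\omega^2$ are $\epsilon(\epsilon+2c_0N)$ and, twice, $\epsilon(\epsilon+2c_2N)$. There is MI at $s=0$ exactly when $c_2<0$. If $c_2>0$, $\kappa\ne0$, and $d\ge2$, choose $\kappa'=\kappa\cos\vartheta$ small and nonzero. Since $PFr\ne0$, the matrix $K(0,0)=L_+-2\kappa'^2FPF$ has one negative and two positive eigenvalues. Hence $\det H<0$ at $\omega=0$ for small $\epsilon$. But $\det H$ is a cubic in $\omega^2$ with leading term $-\omega^6$, so it has a negative root $\omega^2$.

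For the two-component waves, $b=0$ and $a,c>0$, Eq. (3) is not imposed. The perturbation of $\phi_0$ decouples and has [9]

$$
\omega^2=(\epsilon+c_2S-Q)^2-4c_2^2a^2c^2 .
$$

For $c_2>0$, this is nonnegative for all $\epsilon>0$ exactly when $Q\le c_2(a-c)^2$. The other two components obey the two-component version of Eq. (5), with

$$
F=\mathrm{diag}(1,-1),\qquad L_-=0,\qquad L_+=2\begin{pmatrix}ga^2&hac\\hac&gc^2\end{pmatrix},\qquad h=c_0-c_2 .
$$

If $h\ne0$ and $\epsilon>0$, eliminating $v$ leaves a $2\times2$ matrix with a nonzero off-diagonal entry. Equation (10) then has no solutions, and condition (6) is necessary and sufficient. It requires $c_2>0$ and $|\kappa|\le\kappa_c'$, where

$$
\kappa_c'^2=\min_{\zeta>0}\frac{(1+\zeta^2)(ga^2-2|h|ac\,\zeta+gc^2\zeta^2)}{4\zeta^2}. \tag{15}
$$

This is the threshold of the familiar counterflow instability [13–15]. If $h=0$, the two components decouple and are stable, and we set $\kappa_c'=\infty$.

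The one-component waves are standard [3]. Those with $M_F=\pm1$ are stable, and the one with $M_F=0$ is stable exactly when $q\ge\max(0,-2c_2N)$.

### D. Stability ranges

| cw family | $c_2<0$ | $c_2>0$ |
|---|---|---|
| Three components, even $n$ | $Q\ge0$ and $\lvert\kappa\rvert\le\kappa_c$ | $Q=\kappa=0$ |
| Three components, odd $n$ | None | $Q=\kappa=0$ |
| Two components, $A_0=0$ | None | $Q\le c_2(A_1-A_{-1})^2$ and $\lvert\kappa\rvert\le\kappa_c'$ |

**Table I.** Stability ranges of the cws. The thresholds are given by Eqs. (9) and (15), and $\kappa_c=0$ at $Q=0$.

We have proved the following.

1. Every wave in Table I is stable, in every dimension.
2. Every other two- or three-component wave has MI if $d\ge2$, if $\kappa=0$, or if $A_0=0$.
3. In one dimension, for fixed couplings and three fixed nonzero amplitudes, at most finitely many values of $\kappa$ outside Table I are stable. This holds for all amplitudes with $c_2<0$, even $n$, and $Q\ge0$, and for all other amplitudes off the surfaces (14). The stable waves outside the table therefore form a set of measure zero in $(a,b,c,\kappa)$.

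## V. The critical wavenumber difference

Throughout this section we consider the waves (12), and we write $D=\sigma Y+2\gamma Z=G-2\sigma ac$.

### A. Bounds at arbitrary magnetization

Every trial pair in Eq. (9) gives an upper bound. First take $v\propto A$, so that $\ell_-=0$. For $u\perp A$,

$$
\ell_+=\sigma(y\cdot u)^2+2\gamma Z(u_1+u_{-1})^2,\qquad \sqrt N f=y\cdot u+(a-c)(u_1+u_{-1}),
$$

and the Cauchy–Schwarz inequality gives the best $u$. Second, take $u=\hat r$ and $v\propto PFr$. Then $\ell_-=0$, $\ell_+=b^2ZD/|r|^2$, and $f^2=4a^2b^2c^2N/|r|^4$. The two choices give

$$
\kappa_c^2\le\min(\kappa_1^2,\kappa_2^2),\qquad \kappa_1^2=\frac{2\gamma NQ}{D},\qquad \kappa_2^2=\frac{GZD}{8\gamma Nac}. \tag{16}
$$

These bounds imply $\kappa_c^2<2Q$. This is immediate if $N<D$. Otherwise, in units with $\gamma=ac=1$, we have $\sigma(1-Y)\ge Z\ge4$, so $Y<1$ and $\sigma\ge4$. Then $G\le N+2\sigma<3\sigma+5<8\sigma$, and $\kappa_2^2\le GZ/8<2Q$. Because $2Q=2q+\kappa^2$, a three-component wave in Table I can have unequal wavenumbers only if $q>0$. This accords with the MI found at $q=0$ in Ref. [9].

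For a lower bound, we use the basis dual to $(y,A,\tilde A)$,

$$
\frac{(1,(c-a)/b,-1)^t}{a+c},\qquad \frac{(a,2ac/b,c)^t}{Z},\qquad \frac{(-a,S/b,-c)^t}{Z}.
$$

With $e=(1,0,1)^t$, it gives

$$
FL_+^{-1}F=\frac{ee^t}{2Q}+\frac{c_0}{2g\gamma Z^2}(FA)(FA)^t. \tag{17}
$$

Since $|Pe|^2=D/G\le1$ and $|FA|^2=S$,

$$
2\,\mathrm{tr}(PFL_+^{-1}F)\le\frac1Q+\frac{c_0S}{g\gamma Z^2}\equiv\frac1{\kappa_L^2}.
$$

Thus $L_+-2\kappa^2FPF\ge0$ for $|\kappa|\le\kappa_L$. Moreover, $S\ge Z/2$ and $c_0>g$ imply

$$
\kappa_L^{-2}\ge \frac1Q+\frac1{2\gamma Z}\ge\frac4{Q+2\gamma Z}\ge\frac4G ,
$$

so the $\epsilon$-dependent terms in Eq. (11) have a nonnegative sum at $V=0$. Hence $K(\epsilon,0)\ge0$ for all $\epsilon$, and $\kappa_c\ge\kappa_L$.

Using $S\le Z$, $D\ge2\gamma Z$, and $N\le Z+Q/(2\gamma)$, we obtain

$$
\frac{Q}{1+c_0Q/(g\gamma Z)}\le\kappa_c^2\le Q\Big(1+\frac{Q}{2\gamma Z}\Big). \tag{18}
$$

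Every set of amplitudes obeying (12) therefore supports stable waves with unequal wavenumbers. As $Q/(\gamma N)\to0$, the ratio $\kappa_c^2/Q$ tends to 1 uniformly in the magnetization, and the stability condition approaches $\kappa^2/2\le q$.

### B. Onset at finite wavelength

Let $\kappa_0$ be the minimum in Eq. (9) over pairs with $v\perp r$. If inequality (8) fails along a sequence with $\epsilon\to0$, a limiting pair has $\ell_-=0$ and $\ell_+\le2\kappa^2f^2$. Sufficiently long waves are therefore stable when $|\kappa|<\kappa_0$.

In the incompressible limit $g\to\infty$, any limit of the minimizing $u$ is orthogonal to $A$. Then either $u\parallel r$, or $v$ is orthogonal to both $u$ and $r$ and so is parallel to $A$. It follows that $\kappa_0\to\min(\kappa_1,\kappa_2)$.

The true threshold can be considerably lower. Take $\gamma=ac=Y=1$, $u\propto(1,-(a+c)/b,1)^t$, and $v\propto(1,0,-1)^t$. For every $g$, Eq. (9) gives

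$$
\kappa_c\le\tfrac12\big(\sqrt{\sigma+40}+\sqrt{\sigma+9/2}\,\big).
$$

At $\sigma=60$, this yields $\kappa_c^2<82$, whereas $\kappa_1^2>278$ and $\kappa_2^2>127$. For large $g$, this wave first becomes unstable at a finite wavelength, and a long-wave calculation overestimates its threshold.

### C. Zero magnetization and the one-dimensional exceptions

For $a=c$, put $x=Q/(2\gamma N)$ and $e_\pm=(1,0,\pm1)^t/\sqrt2$. Then $0<x<1$, $G=2\gamma N$, and $4a^2=N(1-x)$. Because $\lambda$ is even and concave in $\omega$, condition (6) reduces to $K(\epsilon,0)\ge0$.

This matrix has two blocks. The block on $e_-$ is the number $K_1$ below. The other has at most one nonpositive eigenvalue, and its lowest eigenvalue has the sign of $K_2$:

$$
K_1=\epsilon+Q-\kappa^2\Big[1-x+\frac{(1+x)\epsilon}{\epsilon+G}\Big],\qquad
K_2=\frac1{e_+^t(\epsilon+L_+)^{-1}e_+}-2\kappa^2 .
$$

The function $K_2$ increases strictly with $\epsilon$. By Eq. (17), $K_2(0)\ge0$ means $\kappa^2\le G(1-x)g/c_0$. This implies $\kappa^2(1+x)<G$, so $K_1$ also increases strictly. Hence

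$$
\kappa_c^2=2\gamma N\min\Big\{\frac{x}{1-x},\ \frac{g}{c_0}(1-x)\Big\}. \tag{19}
$$

Written in terms of $q$, these are the two boundaries stated in Eq. (9) of Ref. [16], which provides a check on the general formula.

The two curves in Eq. (19) cross transversally at a corner of the stable region. For each small $\epsilon_*>0$, the implicit function theorem gives parameters $(x,\kappa)$ near the corner for which $K_1(\epsilon_*)=K_2(\epsilon_*)=0$. These waves have $|\kappa|>\kappa_c$, but we now show that they are stable in one dimension.

For $\epsilon\ge\epsilon_*$, we have $K(\epsilon,0)\ge0$, so the frequencies are real. For $\epsilon<\epsilon_*$, the matrix $K(\epsilon,0)$ has two negative eigenvalues. Let $T(V)$ be the $2\times2$ matrix of the form $1-2wL_+^{-1}w$ in the basis $A/\sqrt N$, $e_-$. By Schur complementation, $T(V)$ and $K(0,V)$ have equally many negative and zero eigenvalues. At the corner $T(0)=0$, and

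$$
T(V)=2\kappa\rho V\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(V^2),\qquad \rho=a\sqrt{\frac2N}\Big(\frac1{2gZ}+\frac1Q\Big)>0 .
$$

For a small fixed $V>0$, the matrices $K(0,\pm V)$ are thus nonsingular and have one negative eigenvalue each. This persists for nearby parameters and small $\epsilon$.

For $0<\epsilon<\epsilon_*$, the numbers of negative eigenvalues of $H$ at $\omega=-\infty,-kV,0,kV,\infty$ are therefore $3,1,2,1,3$. At a real root of $\det H$, this number changes by at most the multiplicity of the root. All six roots must be real. The exceptional set in one dimension thus contains a curve of stable waves. This gives a mechanism for isolated stable lines such as the one noticed in Ref. [16]. By Sec. IV B, these waves have MI once transverse motion is allowed.

### D. Nonlinear stability on a ring

Consider a ring of any length on which the wavenumbers of the cw are allowed. Suppose that $|\kappa|<\kappa_L$, or that $M=0$ and $|\kappa|<\kappa_c$. For $k\ne0$, the matrix $H(k^2/2,0,\kappa k)$ is affine in $\kappa$, positive definite at $\kappa=0$, and nonnegative at the ends of the stated range. It is therefore positive definite inside that range. On the discrete set of nonzero ring wavenumbers, it is bounded below by a positive multiple of $1+k^2$.

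These matrices are the Fourier blocks of the second variation of the conserved functional

$$
\mathcal E=\int\big(\mathcal H-\mu\Phi^\dagger\Phi-\nu\Phi^\dagger F\Phi\big)\,dz ,
$$

where $\mathcal H$ is the Hamiltonian density of Eq. (1). The $k=0$ block is nonnegative. Its kernel is spanned by $(0,A)$ and $(0,FA)$, which generate the two phase symmetries.

Let $\delta$ be the $H^1$ distance from a field to the set of phase-rotated copies of the cw. For small $\delta$, choose the two phases so that the perturbation is orthogonal to this kernel. The cubic and quartic terms of $\mathcal E$ are $O(\delta^3)$ by the Sobolev inequality. Hence $\mathcal E-\mathcal E_{\rm cw}$ lies between two positive multiples of $\delta^2$. As in the standard energy method [20], conservation of $\mathcal E$ gives $\delta(t)\le\text{const}\times\delta(0)$ for all times if $\delta(0)$ is small. These waves are nonlinearly orbitally stable.

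## VI. Summary and Conclusions

We have classified the cws of repulsive $F=1$ BECs by their stability against perturbations of all wavelengths. Although the three-component waves of Ref. [6] are stable within the cw ansatz, only the ferromagnetic phase-matched family has an open range of full stability. Its boundary is given by Eq. (9) at every magnetization and compressibility. Within that range, a wavenumber difference requires a positive quadratic Zeeman energy. The threshold is set by long waves at zero magnetization, but it can be set by a finite wavelength otherwise.

The classification has no exceptions in two and three dimensions, or for equal wavenumbers. In one dimension, additional stable waves occur on a set of measure zero. We have constructed one curve of them but have not listed them all. Nonlinear stability on a ring holds for $|\kappa|<\kappa_c$ at zero magnetization and for $|\kappa|<\kappa_L$ in general. We have not decided it for magnetized waves between $\kappa_L$ and $\kappa_c$.

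## References

[1] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).

[2] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[3] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[4] M. Vengalattore, S. R. Leslie, J. Guzman, and D. M. Stamper-Kurn, Phys. Rev. Lett. **100**, 170403 (2008).

[5] J. H. Kim, S. W. Seo, and Y. Shin, Phys. Rev. Lett. **119**, 185302 (2017).

[6] R. S. Tasgal and Y. B. Band, Phys. Rev. A **87**, 023626 (2013); arXiv:1212.2082.

[7] N. P. Robins, W. Zhang, E. A. Ostrovskaya, and Y. S. Kivshar, Phys. Rev. A **64**, 021601(R) (2001).

[8] M. Matuszewski, T. J. Alexander, and Y. S. Kivshar, Phys. Rev. A **78**, 023632 (2008); arXiv:0808.1781.

[9] R. S. Tasgal and Y. B. Band, Phys. Rev. A **91**, 013615 (2015); arXiv:1408.4594.

[10] A. Lamacraft, Phys. Rev. A **77**, 063622 (2008); arXiv:0710.1848.

[11] E. B. Sonin, Phys. Rev. B **97**, 224517 (2018); arXiv:1801.01099.

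[12] M. Kunimi, Phys. Rev. A **90**, 063632 (2014); arXiv:1408.4129.

[13] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).

[14] K. Fujimoto and M. Tsubota, Phys. Rev. A **85**, 033642 (2012); arXiv:1112.2443.

[15] Q. Zhu, Q.-f. Sun, and B. Wu, Phys. Rev. A **91**, 023633 (2015); arXiv:1501.01362.

[16] R. W. Cherng, V. Gritsev, D. M. Stamper-Kurn, and E. Demler, Phys. Rev. Lett. **100**, 180404 (2008); arXiv:0710.2499.

[17] P. Finsler, Comment. Math. Helv. **9**, 188 (1937).

[18] R. S. MacKay, "Stability of equilibria of Hamiltonian systems," in *Nonlinear Phenomena and Chaos*, edited by S. Sarkar (Hilger, Bristol, 1986).

[19] J. Harris, *Algebraic Geometry: A First Course* (Springer, New York, 1992), Lecture 3.

[20] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
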